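\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\bP{\mathbb P}
\def\E{\mathbb E}
\def\B{\mathcal B}
\def\RR{\mathcal R}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\dcp}{\mathrm{cap}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\til}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{{|\kern-.1em|\kern-.1em|#1|\kern-.1em|\kern-.1em|}}

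\title{\bf Strong approximation for the capacity of the Wiener sausage in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, up to an error $t^{1/2+o(1)}$, the Newtonian capacity of a four-dimensional Wiener sausage depends on the shape of the sausage through a single number, and that the exponent $1/2$ is optimal. With the same precision, this capacity equals that of the range of a coupled simple random walk on a lattice of suitable mesh. As a consequence, the strong law of large numbers extends to all shapes of positive logarithmic capacity, and is sharpened by a non-Gaussian central limit theorem and two laws of the iterated logarithm.
\newline
MSC 2020 \emph{subject classifications.} Primary 60F15, 60F05, 60J65, 60J45.
\end{abstract}

\section{Introduction}

Let $(\beta_u,u\ge0)$ be a standard Brownian motion in $\R^4$. The Wiener sausage with shape a compact set $K\subset\R^4$ is
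\[
W_K[a,b]=\{\beta_u+z\ :\ a\le u\le b,\ z\in K\}.
\]
We write $W_r$ when $K$ is the closed ball $\B(0,r)$. With $G(x)=1/(2\pi^2|x|^2)$ the Green's function of $\beta$, the Newtonian capacity of a compact set $A$ is given by
\[
\cp(A)^{-1}=\inf\Big\{\iint G(x-y)\,\nu(dx)\nu(dy)\ :\ \nu\text{ a probability measure on }A\Big\}.
\]
Recall that $K$ has positive \emph{logarithmic} capacity if it carries a probability measure $\nu$ with $\iint\log^+(1/|x-y|)\,d\nu\, d\nu<\infty$. This holds for every compact set of positive Hausdorff dimension. Finally, let $S$ be a simple random walk on $\Z^4$, let $\RR_t=\{S_n:0\le n\le t\}$, and for finite $A\subset\Z^4$ let $\dcp(A)=\sum_{x\in A}\bP_x(S_n\notin A\text{ for all }n\ge1)$.

Asselah, Schapira and Sousi \cite{ASS1} proved that $\frac{\log t}{t}\cp(W_r[0,t])$ converges, almost surely and in every $L^p$, to a constant which does not depend on $r$. Thus sausages of different radii, and by \cite{ASS2} the suitably normalised range of $S$, have the same capacity up to an error $o(t/\log t)$. Our main result is that, once a single parameter is matched, this error drops to $t^{1/2+o(1)}$, whatever the shape.

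\begin{theorem}\label{thm}
The following two estimates hold as $t\to\infty$, for every $\epsilon>0$, almost surely and in $L^p$ for all $p\in[1,\infty)$.
\begin{enumerate}
\item[(i)] There are a constant $r_\star>0$ and a coupling of $\beta$ and $S$ such that
\[
\cp(W_{r_\star}[0,t])\ =\ 4\,\dcp(\RR_{4t})+o(t^{1/2+\epsilon}).
\]
\item[(ii)] For every compact set $K$ of positive logarithmic capacity, there is a unique $r(K)>0$ such that
\[
\cp(W_K[0,t])\ =\ \cp(W_{r(K)}[0,t])+o(t^{1/2+\epsilon}).
\]
\end{enumerate}
The coupling and the two radii depend neither on $\epsilon$ nor on $p$.
\end{theorem}

By scaling, part (i) applies to any radius $r$, if the walk lives on the lattice of mesh $r/r_\star$. The exponent in part (ii) cannot be lowered.

\begin{proposition}\label{prop.opt}
Let $K=[-1,1]^4$ and $r>0$. There is $C>0$ such that for all large integers $n$,
\[
\var\big(\cp(W_K[0,n])-\cp(W_r[0,n])\big)\ \ge\ n\,e^{-C(\log\log n)^2}.
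\]
\end{proposition}

Much more has been known about the walk than about the sausage. It is proved in \cite{ASS2} that
\begin{equation}\label{known1}
\frac{\log n}{n}\dcp(\RR_n)\to\frac{\pi^2}{8}\quad\text{a.s.},\qquad
\frac{(\log n)^2}{n}\big(\dcp(\RR_n)-\E\,\dcp(\RR_n)\big)\Longrightarrow-\frac{\pi^4}{4}\gamma_G,
\end{equation}
with convergence of the variance in the second limit. Here $\gamma_G$ is the renormalised version of $\int_0^1\!\int_0^1G(\beta_u-\beta_v)\,du\,dv$, a centred variable which is neither degenerate nor Gaussian. Dembo and Okada \cite{DO} showed that for a constant $c_\star\in(0,\infty)$, later identified by Adhikari and Okada \cite{AO}, almost surely
\begin{equation}\label{known2}
\limsup_{n\to\infty}\frac{\dcp(\RR_n)-\E\,\dcp(\RR_n)}{n(\log n)^{-2}\log\log\log n}=\frac{\pi^2}{8},\qquad
\liminf_{n\to\infty}\frac{\dcp(\RR_n)-\E\,\dcp(\RR_n)}{n(\log n)^{-2}\log\log n}=-c_\star .
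\end{equation}
For the sausage, the central limit theorem and the order of the variance are stated as expected results in the recent work of van den Berg, Bolthausen and den Hollander \cite[Section 1.1]{BBH}. The difficulty of passing from one model to the other is stressed in \cite{ASS1}. Placing the range inside a thicker sausage is too crude, since merely doubling the radius moves the mean capacity by at least $ct/(\log t)^2$, which is the size of the fluctuations. Theorem~\ref{thm} provides the missing link, and gives the exact fluctuations around the mean in the strong law.

\begin{corollary}\label{cor}
Let $K$ be compact, of positive logarithmic capacity. Almost surely and in every $L^p$, $p<\infty$,
\begin{equation}\label{slln}
\lim_{t\to\infty}\frac{\log t}{t}\,\cp(W_K[0,t])=2\pi^2 .
\end{equation}
Moreover, $\Xi_t=\frac{(\log t)^2}{t}\big(\cp(W_K[0,t])-\E\,\cp(W_K[0,t])\big)$ converges in law to $-4\pi^4\gamma_G$, its variance converges to $16\pi^8\,\E[\gamma_G^2]$, and almost surely
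\[
\limsup_{t\to\infty}\frac{\Xi_t}{\log\log\log t}=2\pi^2,\qquad
\liminf_{t\to\infty}\frac{\Xi_t}{\log\log t}=-16\,c_\star .
\]
\end{corollary}

\begin{remark}
The hypothesis on $K$ is necessary. If $\til\beta$ is an independent Brownian motion, the set $\{\til\beta_v-\beta_u:u,v>0\}$ almost surely misses any given compact set of zero logarithmic capacity \cite[Chapter 11]{Kh}. For such a shape the sausage has zero Newtonian capacity.
\end{remark}

\begin{remark}
The first arXiv version of \cite{ASS1} has $4\pi^2$ in \eqref{slln}. The factor two arises because, after its first visit to the sausage, an independent Brownian motion meets both the earlier and the later part of the path, and only the later part is counted there. This does not affect the upper bound \eqref{upper}, which is all we use from \cite{ASS1}.
\end{remark}

\begin{remark}
We have no formula for $r_\star$ or $r(K)$, and we do not determine the factor $t^{o(1)}$ in the error. Optimality is claimed only for part (ii), where there is no choice of coupling.
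\end{remark}

Couplings were used by Bass and Rosen \cite{BR} to expand the size of the planar range in powers of $1/\log n$, and by Chang \cite{Ch} to find the limit law of the capacity in dimension three. An expansion in powers of $1/\log t$, to any fixed order, leaves an error much larger than that of Theorem~\ref{thm}. We therefore never expand the capacity of either model, and work only with their difference.

The key step is an exact formula, \eqref{identity} below. It expresses the difference between the Green's functions killed on two obstacles in terms of the same differences for their pieces. Cut a time interval into $N$ blocks, as in Le Gall's method \cite{LG}. The formula shows that the mean difference of the capacities is multiplied by about $N$, whereas everything else is multiplied by at most about $\sqrt N$. The radius is then chosen so that the mean never takes over. The picture of a single running parameter for intersections in dimension four goes back to Aizenman \cite{A} and to Felder and Fr\"ohlich \cite{FF}, and tuning a parameter by continuity is a classical device of renormalisation \cite{BS}.

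Here is the plan of the paper. Section~\ref{sec.prelim} collects estimates on random walks and on capacities, and Section~\ref{sec.coupling} constructs the coupling. In Section~\ref{sec.dec} we decompose the difference of two models into blocks. In Section~\ref{sec.ren} we iterate this decomposition and choose the radius. Proposition~\ref{prop.opt} is proved in Section~\ref{sec.opt}, and Theorem~\ref{thm} and its corollary in Section~\ref{sec.final}.

\section{Preliminaries}\label{sec.prelim}
\subsection{Notation and basic estimates}

We write $\jp x=1+|x|$, and $\|\cdot\|_q$ for the norm of $L^q(\bP)$. An event depending on $T$ holds \emph{with overwhelming probability} if its complement has probability $\cO(T^{-q})$ for every $q$. We fix a small parameter $\eta\in(0,1/100)$ and set
\[
s=\frac{2}{1-\eta}>2,\qquad s'=\frac{s}{s-1}=\frac2{1+\eta},\qquad \tn f=\|f\|_{L^s(\R^4)} .
\]
Constants $c,C$ may depend on $\eta$, on $K$ and on the order of the moments involved. In exponents, $\cO(\eta)$ is bounded by an absolute constant times $\eta$. For $f\ge0$ let $f^{[\rho]}(x)=\sup_{|y-x|<\rho}f(y)$. If $f$ is constant on the cubes of a grid of mesh $\rho'\le\rho$, then bounding a maximum of $s$-th powers by their sum gives
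\begin{equation}\label{locsup}
\tn{f^{[\rho]}}\le C(\rho/\rho')^2\,\tn f .
\end{equation}

The letter $X$ stands for one of the two symmetric walks $X_i=\beta_i$ and $X_i=S_{4i}$, $i=0,1,\dots$, and $\bP_v$ for its law when translated to start at $v\in\R^4$. For unit cubes $Q$ and $\rho\ge1$ one has (see \cite{LL} for the lattice walk)
\begin{equation}\label{heat}
\begin{gathered}
\bP_v(X_i\in Q)\le \frac{C}{(1+i)^{2}},\qquad \sum_i\bP_v(X_i\in Q)\le\frac{C}{(1+\dist(v,Q))^{2}},\\
\bP_v(X\text{ visits }\B(0,\rho))\le \frac{C\rho^2}{|v|^2},\qquad \|\diam X[0,T]\|_q\le C\sqrt T.
\end{gathered}
\end{equation}
We use Khas'minskii's argument in the following form. Let $\phi$ map $\R^4$ to the nonnegative elements of $\R$ or of $L^s(\R^4)$, and let $Z_n$ be the norm of $\sum_{i\le n}\phi(X_i)$. Then
\begin{equation}\label{khas}
\sup_v\E_v[Z_T^q]^{1/q}\ \le\ C_q\,B,\qquad\text{where } B=\sup_v\E_v[Z_T].
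\end{equation}
Indeed each term has norm at most $B$, and $\bP_v(Z_T>2B)\le1/2$. Restarting just after $Z$ exceeds $2B$ gives $\bP_v(Z_T>3Bl)\le2^{-l}$.

\begin{lemma}\label{lem.theta}
For integers $n\ge0$ and $t\ge1$, let
\[
\Theta(n,t)=\sup_{x}\sum_{j=0}^n\jp{x-X_{jt}/\sqrt t}^{-2},\qquad
\Gamma(n)=\max_{0\le c\le n}\ \sum_{0\le i\le c\le l\le n}\jp{S_{4i}-S_{4l}}^{-4}.
\]
For all $q\ge 1$ and $\delta>0$, both have $L^q$ norm at most $C_{q,\delta}(1+n)^\delta$, uniformly in $t$.
\end{lemma}
\begin{proof}[\bf Proof]
At the cost of a factor $4$, one can replace $x$ by the nearest of the $n+1$ points $X_{it}/\sqrt t$. Since $q$ is arbitrary, it is enough to bound the moments by powers of $\log (n+2)$ for fixed $i$, respectively for fixed $c$. For $\Theta$, \eqref{heat} gives $\E\jp{x-X_{jt}/\sqrt t}^{-2}\le C/(1+j)$ for all $x$, and we apply the argument of \eqref{khas} to the sums over $j\ge i$ and $j\le i$.

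For $\Gamma$, the sum is stochastically bounded by $\sum_{|u|\le8n}\jp u^{-4}I(u)$, where $I(u)$ counts the pairs of times in $[0,n]$ at which two independent copies of the walk differ by $u$. Let $L(x_1,\dots,x_q)$ be the expected product of the numbers of visits to $x_1,\dots,x_q$ by time $n$. By Cauchy--Schwarz, the Markov property and \eqref{heat},
\[
\E[I(u)^q]\le\sum_{x_1,\dots,x_q} L(x_1,\dots,x_q)^2\le (q!)^2\Big(C\sum_{|x|\le4n}\jp x^{-4}\Big)^q\le C\log^q(n+2).\qedhere
\]
\end{proof}

In the next lemma, what matters is that the power of the logarithm is smaller than one.

\begin{lemma}\label{lem.walk}
For all $q\ge1$, $T\ge2$, all Borel $f\ge0$ and every starting point of $X$,
\[
\Big\|\sum_{i\le T}f(X_i)\Big\|_q\le C\,T^\eta\,\tn{f^{[2]}},\qquad
\Big\|\ \tn{\textstyle\sum_{i\le T}f(X_i)\jp{\cdot-X_i}^{-2}}\ \Big\|_q\le C(\log T)^{1/s'}\tn{f^{[2]}} .
\]
\end{lemma}
\begin{proof}[\bf Proof]
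By \eqref{khas} we only need first moments. We may assume that $X_0=0$ and that $f$ is constant on the cubes of the unit grid, and prove the bounds with $\tn f$. By \eqref{heat}, $\E f(X_i)\le C(1+i)^{-2/s}\tn f$, which gives the first bound.

Let $\nu=\sum_{i\le T}f(X_i)\delta_{X_i}$. Since $\jp x^{-2}\le C\sum_\rho\rho^{-2}\mathbf 1(|x|\le\rho)$, with $\rho=1,2,4,\dots$, and $4/s-2=-2\eta$, the second variable is at most
\[
C\sum_\rho\rho^{-2\eta}\Big(\sum_{Q}\nu(Q)^s\Big)^{1/s},
\]
where $Q$ runs over the cubes of the grid $\rho\Z^4$. The scales $\rho>\sqrt T$ contribute at most $CT^{-\eta}\nu(\R^4)$, whose mean is at most $C\tn f$. For $\rho\le\sqrt T$, the cubes with $\dist(0,Q)\le\rho$ contribute in mean at most
\[
C\sum_{\rho\le\sqrt T}\rho^{-2\eta}\int_{|y|\le3\rho}\frac{f(y)}{\jp y^{2}}\,dy\le C\int_{|y|\le3\sqrt T}\frac{f(y)}{\jp y^{2+2\eta}}\,dy\le C(\log T)^{1/s'}\tn f,
\]
because $(2+2\eta)s'=4$. For the remaining cubes, \eqref{heat} and H\"older's inequality give $\sup_v\E_v\nu(Q)\le C\rho^{2\eta}\tn{f\mathbf 1_Q}$. The Markov property at the first visit to $Q$, \eqref{khas} and \eqref{heat} then yield
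\[
\E\big[(\rho^{-2\eta}\nu(Q))^s\big]\le C\int_Q f(y)^s\,\frac{\rho^2}{|y|^2}\,dy .
\]
These cubes thus contribute in mean at most $C\sum_{\rho\le\sqrt T}(\int_{|y|\ge\rho}f^s\rho^2|y|^{-2})^{1/s}$. By H\"older's inequality in $\rho$, this is at most $C(\log T)^{1/s'}\tn f$.
\end{proof}

\subsection{On capacity}\label{sec.cap}

For compact $A$, let $H_A=\inf\{u>0:\beta_u\in A\}$, let $h_A(x,\cdot)$ be the law of $\beta(H_A)$ on $\{H_A<\infty\}$ starting from $x$, and let $e_A$ be the equilibrium measure. Write $G(x,y)=G(x-y)$, $G\nu=\int G(\cdot,z)\nu(dz)$, and
\[
k_A(x,y)=\int h_A(x,dz)\,G(z,y),
\]
so that $G-k_A$ is the Green's function killed on $A$. We add a point $\infty$, with the conventions $G(\infty,\cdot)=G(\cdot,\infty)=1$ and $h_A(\infty,\cdot)=e_A$. Then $k_A(x,\infty)=\bP_x(H_A<\infty)$ and $k_A(\infty,\infty)=\cp(A)$.

The following facts are classical \cite{PS}. The kernel $k_A$ is symmetric, and $k_A(x,y)\le G(x,y)$ for $x\in\R^4$, with equality if $x$ is regular for $A$. The irregular points of $A$ form a polar set, and $h_A(x,\cdot)$ charges no polar set when $x\notin A$. If $B\subset A$ and $x\notin A$, possibly $x=\infty$, the Markov property gives
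\begin{equation}\label{markov}
k_B(x,y)=\int h_A(x,du)\,k_B(u,y),\qquad h_A(x,\cdot\cap B)\le h_B(x,\cdot).
\end{equation}
The mass of $h_B(x,\cdot)$ is at most $C\,\cp(B)/\dist(x,B)^2$ for $x\in\R^4$.

The lattice counterparts carry a prime. Let $g$ be the Green's function of $S$, and $[x]$ a lattice point nearest to $x$, with ties broken in a translation invariant way. For finite $A\subset\Z^4$, put $G'(x,y)=\frac14g([x]-[y])$ and $\cp'(A)=4\,\dcp(A)$. Let $h'_A(x,\cdot)$ be the entrance law in $A$ of the walk started at $[x]$, let $h'_A(\infty,\cdot)$ be four times the equilibrium measure, and define $k'_A$ from $h'_A$ and $G'$. The facts above remain true, every point of $A$ being regular. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{green}
c\jp{x-y}^{-2}\le G'(x,y)\le C\jp{x-y}^{-2},\qquad |G-G'|(x,y)\le C|x-y|^{-2}\jp{x-y}^{-1}.
\end{equation}

\begin{lemma}\label{lem.smear}
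For finite $A\subset\Z^4$ one has $\cp'(A)\le\cp(A+\B(0,1))$. For compact $A\subset\R^4$ and $\delta>0$,
\[
\cp(A+\B(0,\delta))-\cp(A)\ \ge\ c\,\delta^2\,\frac{\cp(A)^2}{\vol(A+\B(0,\delta))}.
\]
\end{lemma}
\begin{proof}[\bf Proof]
By Dirichlet's principle, $\cp$ and $\cp'$ are the infima of $\frac12\int|\nabla f|^2$ and of $\frac12\sum_{\text{edges}}(\nabla f)^2$ over compactly supported functions which are at least one on the set. Averaging $f$ over the unit cubes centred at lattice points does not increase the energy, by Jensen's inequality. This proves the first claim.

For the second, let $\nu=e_A/\cp(A)$, and let $\sigma$ be the uniform probability on $\partial\B(0,\delta)$. Since $G*\sigma*\sigma\le\min(G,1/(2\pi^2\delta^2))$, the energy of $\nu*\sigma$ is at most $\cp(A)^{-1}-c\delta^{-2}\sum_Q\nu(Q)^2$, where $Q$ runs over a grid of mesh $\delta/4$. At most $C\delta^{-4}\vol(A+\B(0,\delta))$ cubes meet $A$. Cauchy--Schwarz gives $\cp(A)^{-1}-\cp(A+\B(0,\delta))^{-1}\ge c\delta^2/\vol(A+\B(0,\delta))$, as required.
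\end{proof}

When $A$ is random we use this together with $\E[\cp^2/\vol]\ge(\E\,\cp)^2/\E\vol$. We also need the order of magnitude of the capacity. From \cite{ASS1} and scaling,
\begin{equation}\label{upper}
\E\,\cp(W_r[0,t])\le \frac{Ct}{\log(t/r^2)}\qquad\text{for }t\ge2r^2.
\end{equation}

\begin{lemma}\label{lem.rough}
\begin{enumerate}
\item[(i)] With overwhelming probability, $\cp(W_{t^{1/4}}[0,t])\le Ct/\log t$.
\item[(ii)] Fix $K$ of positive logarithmic capacity and $r'>0$. For $t\ge 2$, each of the variables $\cp(W_K[0,t])$, $\cp(\bigcup_{i\le t}\B(\beta_i,r'))$ and $\dcp(\RR_{4t})$ has mean at least $ct/\log t$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof]
(i) Cut $[0,t]$ into $n=\lfloor t^{1/4}\rfloor$ equal intervals and use subadditivity. The $n$ independent terms have mean at most $Ct/(n\log t)$ by \eqref{upper}, and $L^q$ norm at most $Ct/n$ by comparison with a ball. Their centred sum therefore has $L^q$ norm at most $Ct/\sqrt n$, for every $q\ge2$.

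(ii) Let $\nu$ be a probability on $K$ of finite logarithmic energy. Since $\E\, G(\beta_u+w)\le C/(u+|w|^2)$, the measure $t^{-1}\int_0^t\nu(\cdot-\beta_u)\,du$ has mean energy at most
\[
\frac Ct\iint\log\Big(1+\frac t{|x-y|^2}\Big)\nu(dx)\nu(dy)\le\frac{C\log t}{t},
\]
and Jensen's inequality concludes. The two other cases are the same, with the average of the uniform measures on the spheres and with the empirical measure of $S$.
\end{proof}

\section{The Coupling}\label{sec.coupling}

We follow the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}. We need its independence structure, and not just the distance between the paths, so we give the construction. In this section $X_i=S_{4i}$.

A \emph{dyadic interval} is of the form $[l2^n,(l+1)2^n]$, with integers $l\ge0$ and $n\ge1$. For such an interval $J=[a,b]$, let $\zeta_J=X_{(a+b)/2}-(X_a+X_b)/2$, and let $\Lambda_J$ be the tent function of height one supported on $J$. Let $(U_J)$ be independent uniform variables, independent of $S$.

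\begin{lemma}\label{lem.coupling}
There is a centred Gaussian vector $Z_J$ with covariance $\frac{|J|}4\mathrm{Id}$, independent of $X_b-X_a$, such that $\Delta_J=Z_J-\zeta_J$ satisfies $\|\Delta_J\|_q\le C_q\log|J|$ for all $q$. It is a function, depending only on $|J|$, of $U_J$ and of the increments of $X$ on the two halves of $J$.
\end{lemma}
\begin{proof}[\bf Proof]
Let $|J|=2t$, and let $p_t$ be the Brownian transition density. For each value $w$ of $X_b-X_a$ we couple the conditional law of $\zeta_J$ with $p_{t/2}$, and we realise this coupling by means of $U_J$. If $t$ is bounded or $|w|>\sqrt t\log t$, we take the independent coupling.

Otherwise, add to $\zeta_J$ an independent uniform point of a bounded fundamental cell of the even sublattice, and call $\pi$ the resulting conditional density. The local limit theorem \cite[Theorem 2.3.11]{LL} gives $\bP(X_t=x)=2p_t(x)(1+\cO(t^{-1}\log^4t))$ for even $x$ with $|x|\le3\sqrt t\log t$. Hence $\pi=p_{t/2}(1+\cO(\delta))$ on $\B(0,\sqrt t\log t)$, where $\delta=t^{-1/2}\log t$. Replace $\pi$ by $p_{t/2}$ outside this ball, and normalise. The new density $\til\pi$ equals $p_{t/2}(1+\cO(\delta))$ everywhere. Its total variation distance to $\pi$, averaged over $w$, is smaller than any power of $1/t$.

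Under $\til\pi$, the density of each coordinate given the previous ones is Gaussian up to a factor $1+\cO(\delta)$, and so are both of its tails. The standard Gaussian hazard rate is bounded below on $[-1,\infty)$. Therefore the successive quantile transforms, which map $\til\pi$ to $p_{t/2}$, move each coordinate by $\cO(\delta\sqrt t)$. Thus $|\Delta_J|\le C\log t$ with overwhelming probability. The complementary event is handled by $\|\Delta_J\|_{2q}\le C\sqrt t$.
\end{proof}

Condition on the increments of $X$ over all dyadic intervals of length $2^n$, and on the $U_J$ with $|J|>2^n$. This determines the $Z_J$ with $|J|>2^n$, while those with $|J|=2^n$ remain independent with their Gaussian law. So all the $Z_J$ are independent. By L\'evy's construction, $\sum_{J\subset[0,2^n]}Z_J\Lambda_J$ is a Brownian bridge of duration $2^n$ at integer times. Letting $n\to\infty$, we see that $\beta_i=\sum_JZ_J\Lambda_J(i)$ is a Brownian motion at integer times, which we complete with independent bridges. This is the coupling of Theorem~\ref{thm}.

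Since $X_n/n\to0$, we also have $X_i=\sum_J\zeta_J\Lambda_J(i)$. This gives the first formula below. The second one defines, for dyadic $I$ and integers $i\in I$, a local version of $\beta$:
\begin{equation}\label{haar}
\beta_i=X_i+\sum_J\Delta_J\Lambda_J(i),\qquad Y^I_i=X_i+\sum_{J\subset I}\Delta_J\Lambda_J(i).
\end{equation}
Note that $Y^I=X$ at both ends of $I$. For $I\subset[0,T]$ and $i\le T$, Lemma~\ref{lem.coupling} gives
\begin{equation}\label{close}
\|\beta_i-X_i\|_q\le C(\log T)^2,\qquad\|Y^I_i-X_i\|_q\le C(\log T)^2 .
\end{equation}

\section{Decomposition of the Difference}\label{sec.dec}
\subsection{Setting and statement of the result}

To each dyadic interval $I=[a,b]$ we attach two obstacles. The first one depends on a radius $r>0$, to be chosen later. We treat two cases at once.
\begin{enumerate}
\item[(C)] $X_i=\beta_i$ and $A_I=W_r[a,b]$. The set $A'_I$ is either $W_K[a,b]$, with $K$ of positive logarithmic capacity, or $\bigcup_{i\in I\cap\Z}\B(\beta_i,r')$, with $r'>0$ fixed. Here $G',h',k',\cp'$ simply mean $G,h,k,\cp$.
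\item[(L)] $X_i=S_{4i}$, $A_I=\bigcup_{i\in I\cap\Z}\B(Y_i^I,r)$ and $A'_I=\{S_n:4a\le n\le4b\}$. Here $G',h',k',\cp'$ are the lattice objects.
\end{enumerate}
The \emph{data} of $I$ are the increments of $\beta$ on $I$ in case (C). In case (L) they are the increments of $S$ on $[4a,4b]$ and the $U_J$, $J\subset I$. They determine both obstacles as seen from $X_a$, and they are independent of the increments of $X$ outside $I$. Non-overlapping intervals of equal length have independent and identically distributed data.

For a pair of obstacles $(A,A')$ we put
\[
d=k_A-k'_{A'},\qquad D=d(\infty,\infty)=\cp(A)-\cp'(A'),
\]
and we write $d_I,D_I$ for the pair $(A_I,A_I')$. A \emph{majorant} of $d$ is a bounded Borel function $F\ge0$, tending to zero at infinity, such that
\[
|d(x,y)|\le G(x,y)\,\big(F(x)+F(y)\big)\qquad\text{for all }x\ne y\text{ in }\R^4 .
\]
(The definition has the same form as that of Haj\l asz's gradients \cite{H}.) Letting $y\to\infty$ shows that $|d(x,\infty)|\le F(x)$.

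Now suppose that $[0,T]$ is the union of at most $T^\eta$ non-overlapping dyadic intervals $I_j$, each of length at least $T^{1/4}$. Let $\Sigma_j$ be the set of integers of $[0,T]$ which are not interior to $I_j$. Set
\[
\lambda=T^\eta,\qquad\kappa=T^{\eta/8},\qquad V(x)=\Big(\sum_{i\le T}(\lambda+|x-X_i|)^{-4}\Big)^{1/2}.
\]
The triangle inequality in $L^{s/2}$ gives $\tn V\le C\sqrt T$. Let $A'=\bigcup_jA'_{I_j}$. In case (C) let $A=W_r[0,T]$. In case (L) let $A=\bigcup_{i\le T}\B(Y_i,r)$, where $Y$ is either $\beta$ or, if $T$ is a power of two, $Y^{[0,T]}$.

\begin{proposition}\label{prop.dec}
The following holds with overwhelming probability, uniformly in the partition and in $r\in(0,\kappa]$. The sets $A$ and $A'$ lie within distance $\lambda$ of $X[0,T]$. For any majorants $F_j$ of $d_{I_j}$, the function
\begin{equation}\label{maj}
C\sum_j\big(F_j^{[1]}+\til F_j\big)+T^{\cO(\eta)}V,\qquad\text{where}\quad \til F_j(x)=\frac1{\log T}\sum_{i\in\Sigma_j}\frac{F_j^{[\lambda]}(X_i)}{(\lambda+|x-X_i|)^{2}},
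\end{equation}
is a majorant of $d$, and
\begin{equation}\label{charge}
\Big|D-\sum_jD_{I_j}\Big|\ \le\ \frac C{\log T}\sum_j\sum_{i\in\Sigma_j}F_j^{[\lambda]}(X_i)+T^{1/2+\cO(\eta)} .
\end{equation}
The constant $C$ does not depend on the number of intervals.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop.dec}}

\paragraph{The good event.} Let $A^\circ=\bigcup_jA_{I_j}$. In case (C), $A^\circ=A$. In case (L), $A^\circ$ is the union of the balls centred on the concatenation $Y^\circ$ of the $Y^{I_j}$, and we put $\psi=Y-Y^\circ$. Cut $[0,T]$ into \emph{cells} of length $\ell$, the power of two in $(\lambda/2,\lambda]$. Each $I_j$ is a union of cells. We require that for every cell $[a,b]$,
\begin{equation}\label{good1}
\diam W_{5\kappa}[a,b]\le\lambda/10,\qquad\cp(W_{5\kappa}[a,b])\le C\ell/\log T,
\end{equation}
and in case (L) also that
\begin{equation}\label{good2}
\max_{i\le T}\big(|\beta_i-X_i|+|Y_i-X_i|+|Y^\circ_i-X_i|\big)\le\kappa,\quad\sum_{i<T}|\psi_{i+1}-\psi_i|\le T^{2\eta},\quad\Theta(T,1)+\Gamma(T)\le T^\eta .
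\end{equation}
All this has overwhelming probability, by Gaussian tails, \eqref{close} and Lemmas~\ref{lem.theta}, \ref{lem.rough} and~\ref{lem.coupling}. For the middle condition of \eqref{good2}, note that $\psi$ is a sum of terms $\Delta_J\Lambda_J$ with $J$ strictly containing some $I_j$. There are at most $T^\eta$ such $J$ of each length, and $\Lambda_J$ has variation at most $2\min(1,T/|J|)$ on $[0,T]$.

From now on the argument is deterministic, and $T$ is large. The parts of $A^\circ$, $A$ and $A'$ that come from a cell $[a,b]$ lie in $W_{5\kappa}[a,b]$, together with their unit neighbourhoods and the points $X_a,\dots,X_b$.

If $x$ or $y$ is within distance $\lambda$ of $X[0,T]$, then $V(x)+V(y)\ge(2\lambda)^{-2}$, and the trivial bound $|d|\le CG$ suffices. So we assume that either $x\neq y$ are both at distance at least $\lambda$ from $X[0,T]$, or $x=y=\infty$. We write $x_i=\lambda+|x-X_i|$ and $y_i=\lambda+|y-X_i|$ in the first situation, and $x_i=y_i=1$ in the second. In the first one,
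\begin{equation}\label{3G}
x_i^{-2}y_i^{-2}\le C\,G(x,y)\,(x_i^{-2}+y_i^{-2}).
\end{equation}

\paragraph{An exact formula.} Split $\mu=h_{A^\circ}(x,\cdot)$ as $\sum_j\mu_j$, with $\mu_j\ge0$ carried by $A_{I_j}$, and put $\mu^j=\mu-\mu_j$ and $\alpha_j=\delta_x-\mu^j$. Define $\mu_j'$, $\mu'^j$ and $\alpha_j'=\delta_y-\mu'^j$ in the same way from $\mu'=h'_{A'}(y,\cdot)$. Since $\mu_j$ is carried by the regular points of $A_{I_j}$, \eqref{markov} gives, for all $u$ and $v$,
\[
\int\alpha_j(du)\,k_{A_{I_j}}(u,v)=G\mu_j(v),\qquad\int\alpha'_j(dv)\,k'_{A'_{I_j}}(u,v)=G'\mu'_j(u).
\]
Integrate the first relation against $\alpha_j'$ and the second against $\alpha_j$, subtract, and sum over $j$. As $G\mu(y)=k_{A^\circ}(x,y)$ and $G'\mu'(x)=k'_{A'}(x,y)$, we obtain
\begin{equation}\label{identity}
d(x,y)=\sum_j\iint d_{I_j}(u,v)\,\alpha_j(du)\,\alpha_j'(dv)+\mathrm{Err},
\end{equation}
where
\[
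\mathrm{Err}=\sum_{j\ne j'}\iint(G-G')\,d\mu_j\,d\mu'_{j'}+(k_A-k_{A^\circ})(x,y).
\]
In case (C), $\mathrm{Err}=0$. For case (L) we use the following lemma, proved in Section~\ref{sec.err}.

\begin{lemma}\label{lem.err}
One has $|\mathrm{Err}|\le T^{\cO(\eta)}w$, where $w=(\sum_{i\le T}w_i^2)^{1/2}$ and $w_i=x_i^{-2}y_i^{-2}$.
\end{lemma}

By \eqref{3G}, $w\le CG(x,y)(V(x)+V(y))$ for finite $x,y$, and $w=\sqrt{T+1}$ at infinity. This accounts for the last terms of \eqref{maj} and \eqref{charge}.

\paragraph{The main terms.} Distinguishing $|u-v|<1$ from $|u-v|\ge1$, and using \eqref{green}, we have
\[
|d_{I_j}(u,v)|\le C\,G'(u,v)F_j(u)+2\,G(u,v)F_j^{[1]}(v)\qquad(u\ne v).
\]
The diagonal plays no role, since $\mu$ has no atoms. In the first term integrate over $v$, using $G'\mu'(u)\le G'(u,y)\le CG(u,y)$. In the second integrate over $u$, using $G\mu(v)\le G(x,v)$. For finite $x,y$, the $j$-th term of \eqref{identity} is then at most $C$ times
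\begin{equation}\label{three}
G(x,y)\big(F_j(x)+F_j^{[1]}(y)\big)+\int G(u,y)F_j(u)\,\mu^j(du)+\int G(x,v)F_j^{[1]}(v)\,\mu'^j(dv).
\end{equation}
For $x=y=\infty$, that term differs from $D_{I_j}$ by at most $C$ times the two integrals in \eqref{three}.

The measures $\mu^j$ and $\mu'^j$ are carried by the parts of the obstacles that come from cells outside $I_j$. By \eqref{markov}, \eqref{good1} and the first claim of Lemma~\ref{lem.smear}, the part coming from $[a,b]$ has $\mu$-mass at most $\frac C{\log T}\sum_{i=a}^bx_i^{-2}$, respectively $\mu'$-mass at most $\frac C{\log T}\sum_{i=a}^by_i^{-2}$. On it, $G(x,\cdot)\le Cx_i^{-2}$, $G(\cdot,y)\le Cy_i^{-2}$ and $F_j^{[1]}\le F_j^{[\lambda]}(X_i)$ for each $a\le i\le b$. Hence both integrals are at most
\[
\frac C{\log T}\sum_{i\in\Sigma_j}x_i^{-2}y_i^{-2}F_j^{[\lambda]}(X_i).
\]
This gives \eqref{charge} and, with \eqref{3G}, also \eqref{maj}.\hfill$\square$

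\subsection{Proof of Lemma~\ref{lem.err}}\label{sec.err}

Put $\rho_{il}=\jp{X_i-X_l}$ and $\Theta=\Theta(T,1)$. For an integer $c\in[0,T]$, let $\sum^c$ denote the sum over the pairs $(i,l)$ with $i\le c\le l$ or $l\le c\le i$. We first show that
\begin{equation}\label{cross}
\cE:=\max_c\ \sum\nolimits^c x_i^{-2}y_l^{-2}\rho_{il}^{-3}\ \le\ T^{\cO(\eta)}w .
\end{equation}
If $\rho_{il}\le y_l$ then $y_i\le2y_l$, and the summand is at most $4w_i\rho_{il}^{-3}$. If $\rho_{il}\le x_i$ it is at most $4w_l\rho_{il}^{-3}$. Otherwise $y_i\le2\rho_{il}$, and it is at most $4w_ix_i^{-1}y_l^{-2}$. By Cauchy--Schwarz,
\[
\sum\nolimits^cw_i\rho_{il}^{-3}\le\Big(\sum_{i,l}w_i^2\rho_{il}^{-2}\Big)^{1/2}\Big(\sum\nolimits^c\rho_{il}^{-4}\Big)^{1/2}\le(2\Theta\,\Gamma(T))^{1/2}w,\qquad\sum_{i,l}w_ix_i^{-1}y_l^{-2}\le\Theta^{3/2}w .
\]
So \eqref{cross} follows from \eqref{good2}.

Let $\sigma_i$ be the uniform probability on $\partial\B(Y_i^\circ,r)$. By \eqref{markov} and the Poisson kernel of a ball, the restriction of $\mu$ to $\B(Y_i^\circ,r)$ is at most $Cr^2x_i^{-2}\sigma_i$. Likewise $\mu'(\B(X_l,4))\le Cy_l^{-2}$.

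\paragraph{Changing the Green's function.} In the first term of $\mathrm{Err}$, the contribution of these two balls is at most $T^{\cO(\eta)}x_i^{-2}y_l^{-2}\rho_{il}^{-3}$. This follows from \eqref{green}, directly if $\rho_{il}>10\kappa$, and otherwise together with $r^2\int|u-v|^{-2}\sigma_i(du)\le1$. Only pairs $(i,l)$ with an endpoint of some $I_j$ between them occur. The first term of $\mathrm{Err}$ is thus at most $T^{\cO(\eta)}\cE$.

\paragraph{Moving the balls.} Write $\mu=\sum_i\pi_i$ and $\nu:=h_A(y,\cdot)=\sum_l\nu_l$, with $\pi_i\ge0$ carried by $\B(Y_i^\circ,r)$ and $\nu_l\ge0$ by $\B(Y_l,r)$. The mass of $\nu_l$ is at most $Cr^2y_l^{-2}$. Translate each $\pi_i$ by $\psi_i$ to get a measure $\til\mu$ on $A$, and each $\nu_l$ by $-\psi_l$ to get a measure $\til\nu$ on $A^\circ$. Every point of a union of closed balls is regular, so $\int G\mu\,d\til\nu=G\til\nu(x)$ and $\int G\nu\,d\til\mu=G\til\mu(y)$. Therefore
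\[
(k_{A^\circ}-k_A)(x,y)=G(\mu-\til\mu)(y)+G(\til\nu-\nu)(x)+\sum_{i\ne l}\iint\big(G(u-v+\psi_i)-G(u-v+\psi_l)\big)\pi_i(du)\nu_l(dv).
\]
The first two terms vanish when $x=y=\infty$. Otherwise they are at most $C\kappa^3\sum_iw_i(x_i^{-1}+y_i^{-1})\le C\kappa^3\Theta^{1/2}w$. For the sum we use the inequalities
\[
|G(z)-G(z')|\le C|z-z'|^{1-\eta}\big(|z|^{\eta-3}+|z'|^{\eta-3}\big),\qquad\sup_v\int|u-v|^{\eta-3}\sigma_i(du)\le Cr^{\eta-3},
\]
the second one only when $\rho_{il}\le10\kappa$. The two masses provide a factor $r^4$, so the resulting bound is uniform as $r\to0$. Since $\rho_{il}\le CT$ and $z^{1-\eta}\le T^\eta(z+1/T)$ for $z\ge 0$, the term $(i,l)$ is at most
\[
T^{\cO(\eta)}\,x_i^{-2}y_l^{-2}\rho_{il}^{-3}\sum_{i\wedge l\le c<i\vee l}\Big(|\psi_{c+1}-\psi_c|+\frac1T\Big).
\]
Summing first over $(i,l)$ and then over $c$, and using \eqref{good2}, we get $T^{\cO(\eta)}\cE$. The lemma follows from \eqref{cross}.\hfill$\square$

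\section{Renormalisation and Choice of the Radius}\label{sec.ren}
\subsection{Statement of the results}

Let $I=[a,b]$ be dyadic, of length $t\ge r^2$. Let $R_I$ be the least $R\ge1$ such that $\B(X_a,R\sqrt t)$ contains $A_I$, $A_I'$ and $X[a,b]$. Each moment of $R_I$ is bounded uniformly in $t$ and $r$, by \eqref{heat} and \eqref{close}. Put
\[
\rho_I=R_I\sqrt t,\qquad\omega_I(x)=\frac{\rho_I}{\rho_I+|x-X_a|}.
\]
Then $C\omega_I^2$ is a majorant of $d_I$. Indeed $|d_I|\le CG$, and $|d_I(x,y)|\le C\rho_I^2|x-X_a|^{-2}|y-X_a|^{-2}$ when both points are outside $\B(X_a,2\rho_I)$.

Among the majorants of $d_I$ which are constant on the half-open cubes of the grid $X_a+t^\eta\Z^4$, let $f_I$ be the one of least $L^s$ norm. This is a problem in $\ell^s$ with countably many linear constraints. By uniform convexity it has a unique solution, which is the limit of the solutions with finitely many constraints. In particular $f_I(X_a+\cdot)$ is measurable for the completed $\sigma$-field of the data of $I$. We set
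\[
M_I=t^\eta\,\tn{f_I},\qquad\text{and note that}\qquad M_I+|D_I|\le C\,tR_I^2 .
\]
Fix $p\ge2$. For $t$ a power of two and $I=[0,t]$, define
\[
m(t)=\E D_I,\qquad v(t)=\|D_I-m(t)\|_p,\qquad a(t)=\|R_I^{1/\eta}M_I\|_p .
\]
These depend on $r$, and are all $\cO(t)$. They satisfy the following recursion.

\begin{proposition}\label{prop.rec}
There is a constant $C$, and for each power of two $N$ there are $C_N\ge1$ and $t_0$, such that for all powers of two $t\ge t_0$ and all $0<r\le t^{\eta/8}$,
\begin{align}
a(Nt)&\le CN^{1/2+7\eta}a(t)+C_N\big(v(t)+|m(t)|\big)+t^{1/2+\cO(\eta)},\label{rec1}\\
v(Nt)&\le C\sqrt N\,v(t)+2e(t),\qquad |m(Nt)-Nm(t)|\le e(t),\label{rec2}
\end{align}
where $e(t)=C_N\,a(t)/\log t+t^{1/2+\cO(\eta)}$.
\end{proposition}

Only the mean can be amplified by a factor close to $N$, and one value of $r$ prevents this.

\begin{proposition}\label{prop.tune}
In each of the cases (C) and (L) there is $r>0$ with the following property. For all $\theta\in(1/2,3/4)$ and $p\ge2$, there are $\eta\le\theta-1/2$, a power of two $N$ and a constant $C$ such that $a(t)+v(t)+|m(t)|\le Ct^\theta$ for all large powers $t$ of $N$.
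\end{proposition}

The factor $\sqrt N$ in \eqref{rec1} comes from the next lemma. It says that, apart from a term proportional to $D_I$, a majorant can be taken to decay like $|x|^{-3}$.

\begin{lemma}\label{lem.local}
With $I=[a,b]$ of length $t$, the following function is a majorant of $d_I$:
\[
x\mapsto C\,\omega_I(x)^3\Big(f_I(x)+\frac{M_I+\sqrt t}{t}\Big)+\frac{C|D_I|}{(\rho_I+|x-X_a|)^2}.
\]
\end{lemma}
\begin{proof}[\bf Proof]
We take $X_a=0$ and drop the index $I$. Let $B=(M+\sqrt t)/t$. Then $1/\rho\le B$, and by H\"older's inequality the average of $f$ on $\B(0,6\rho)$ is at most $CB$. For $x\in\R^4$ let $\gamma_x=(\rho+|x|)^{-2}$, and set $\gamma_\infty=1$ and $f(\infty)=0$.

Fix $x\in\R^4\cup\{\infty\}$, and let $U=G(h_A(x,\cdot)-h'_{A'}(x,\cdot))$. This is the Newtonian potential of a signed measure on $\B(0,\rho)$ of total mass $d(x,\infty)$. Since $h'_{A'}(x,\cdot)$ has mass at most $C\rho^2\gamma_x$, \eqref{green} gives
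\[
|d(x,y)-U(y)|\le C\rho^2\gamma_x|y|^{-3}\qquad\text{for }|y|\ge2\rho .
\]
On one of the annuli $\{2\rho\le|y|\le3\rho\}$ and $\{5\rho\le|y|\le6\rho\}$ we have $G(x,\cdot)\le C\gamma_x$. The average of $|U|$ there is at most $C\gamma_x(f(x)+B)$. By harmonicity the same bound holds pointwise on the middle sphere of this annulus. The exterior Poisson formula now gives
\begin{equation}\label{dipole}
|d(x,y)-d(x,\infty)G(y)|\le C\,\gamma_x\,(f(x)+B)\,(\rho/|y|)^3\qquad\text{for }|y|\ge10\rho .
\end{equation}
Use \eqref{dipole} with the first point at infinity, together with the symmetry of $d$ and, for $|x|<10\rho$, the bound $|d(x,\infty)|\le f(x)$. This shows that $|d(x,\infty)|$ is bounded by a function of the stated form.

Finally let $|x|\le|y|$. If $|y|<10\rho$, then $\omega\ge1/11$ at both points and we use the majorant $f$. Otherwise we use \eqref{dipole}, noting that $G(y)\le4G(x,y)$ and $\gamma_x(\rho/|y|)^3\le CG(x,y)\,\omega(x)^3$.
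\end{proof}

\subsection{Proof of Proposition~\ref{prop.rec}}

In this proof $C$ does not depend on $N$, and $t$ is large given $N$. We apply Proposition~\ref{prop.dec} to $I=[0,T]$ with $T=Nt$, the blocks $I_j=[jt,(j+1)t]$, $0\le j<N$, and $Y=Y^I$. An index $j$ stands for $I_j$. By the bound $M_I+|D_I|\le CTR_I^2$ and its analogue for the blocks, the complement of the good event contributes $\cO(1)$ to all norms, and we ignore it.

By \eqref{locsup},
\begin{equation}\label{fj}
T^\eta\tn{f_j^{[3\lambda]}}\le CN^{3\eta}M_j .
\end{equation}
Given the data of $I_j$, and seen from $X_{jt}$, the points $(X_i)_{i\in\Sigma_j}$ form two copies of the walk $X$ with fixed starting points. Lemma~\ref{lem.walk} therefore applies conditionally. With \eqref{charge} for $F_j=f_j$, it gives $\|D_I-\sum_jD_j\|_p\le e(t)$. The $D_j$ are independent and identically distributed, so \eqref{rec2} follows from the Marcinkiewicz--Zygmund inequality.

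We turn to \eqref{rec1}. Let $\chi_j(x)=\jp{(x-X_{jt})/\sqrt t}^{-1}$, and
\[
\Theta_j=\sup_x\sum_{l\le j}\chi_l(x)^2+\sup_x\sum_{l>j}\chi_l(x)^2,\qquad L_j=1+\frac{\diam X[0,jt]+\diam X[(j+1)t,T]}{\sqrt T}.
\]
The pair $(\Theta_j,L_j)$ is independent of the data of $I_j$. For all $q$ we have $\|\Theta_j\|_q\le CN^\eta$, by Lemma~\ref{lem.theta}, and $\|L_j\|_q\le C$. Call the block $j$ \emph{narrow} if $R_j\le N^\eta$, and \emph{wide} otherwise. On the good event $R_I\le L_j+2R_j/\sqrt N$, and so
\begin{equation}\label{weights}
R_I\le3L_jR_j\quad\text{for all }j,\qquad R_I^{1/\eta}\le N^{-1}(3L_jR_j)^{1/\eta}\quad\text{for wide }j .
\end{equation}
For wide blocks take $F_j=f_j$. For narrow ones take the majorant of Lemma~\ref{lem.local}. In that case $\omega_j\le N^\eta\chi_j$, and since $\lambda\le\sqrt t$,
\[
F_j^{[3\lambda]}\le CN^{3\eta}\chi_j\Phi_j+C|D_j|\,t^{-1}\chi_j^2,\qquad\text{with}\quad\Phi_j=f_j^{[3\lambda]}+(M_j+\sqrt t)\,t^{-1}\chi_j^2 .
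\]
We have $\tn{t^{-1}\chi_j^2}=Ct^{-\eta}$, and hence, by \eqref{fj}, $T^\eta\tn{\Phi_j}\le CN^{3\eta}(M_j+\sqrt t)$.

Replace the majorant \eqref{maj} by its supremum on each cube of side $\lambda$. The functions $\til F_j$ and $V$ vary by a bounded factor on such a cube, so
\[
M_I\le CT^\eta\,\tn{\textstyle\sum_jF_j^{[3\lambda]}}+CT^\eta\sum_j\tn{\til F_j}+T^{1/2+\cO(\eta)} .
\]
We multiply by $R_I^{1/\eta}$ and bound the $L^p$ norm of each contribution.

\paragraph{Narrow blocks.} By Cauchy--Schwarz and the triangle inequality in $L^{s/2}$,
\[
\tn{\textstyle\sum_j\chi_j\Phi_j}^2\le\Big(\sup_x\sum_l\chi_l(x)^2\Big)\sum_j\tn{\Phi_j}^2\le\sum_j\Theta_j\tn{\Phi_j}^2 .
\]
Now use the triangle inequality in $L^{p/2}(\bP)$, then \eqref{weights} and independence. The terms $N^{3\eta}\chi_j\Phi_j$ contribute at most
\[
CN^{6\eta}\Big(\sum_j\big\|\Theta_j^{1/2}L_j^{1/\eta}\big\|_p^2\ \big\|R_j^{1/\eta}(M_j+\sqrt t)\big\|_p^2\Big)^{1/2}\le CN^{1/2+7\eta}\big(a(t)+\sqrt t\big).
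\]
The terms containing $D_j$ contribute at most $C_N(v(t)+|m(t)|)$, as $R_I\le3N^\eta L_j$ for narrow $j$.

\paragraph{Wide blocks.} By \eqref{fj}, \eqref{weights} and independence, each one contributes at most $CN^{3\eta-1}a(t)$. Their total is at most $CN^{3\eta}a(t)$.

\paragraph{The terms $\til F_j$.} Condition on the data of $I_j$, and use Cauchy--Schwarz and the second bound of Lemma~\ref{lem.walk}. Because of the factor $1/\log T$ in the definition of $\til F_j$,
\[
T^\eta\big\|(L_jR_j)^{1/\eta}\tn{\til F_j}\big\|_p\le\frac{CT^\eta\big\|R_j^{1/\eta}\tn{F_j^{[3\lambda]}}\big\|_p}{(\log T)^{1/s}}\le\frac{C_N\big(a(t)+v(t)+|m(t)|+\sqrt t\big)}{(\log T)^{1/s}} .
\]
For $t$ large, the sum over $j$ is at most $a(t)+v(t)+|m(t)|+\sqrt t$. Adding the contributions proves \eqref{rec1}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop.tune}}

\paragraph{A dichotomy.} Fix $\theta$ and $p$, and let $\theta'=(\theta+1/2)/2$. Choose $\eta\le\theta-1/2$ so small that the exponents $1/2+7\eta$ and $1/2+\cO(\eta)$ in Proposition~\ref{prop.rec} are less than $\theta'$. With $C\ge1$ the constant of that proposition, choose $N$ so large that $CN^{\theta'}\le N^\theta/2$ and $6\le N^\theta\le N/2$. Put $t_n=N^n$, $m_n=m(t_n)$ and
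\[
b_n=a(t_n)+C_Nv(t_n)+t_n^{\theta'} .
\]
Uniformly in $r\le t_n^{\eta/8}$ we have $e(t_n)=o(b_n)$, and then $b_{n+1}\le(N^\theta/2+1+o(1))b_n+C_N|m_n|$. So there are $n_0$ and $C_0$ such that, for $n\ge n_0$ and $r\le t_n^{\eta/8}$,
\[
b_n\le C_0t_n,\qquad b_{n+1}\le(N^\theta-1)\,b_n+C_N|m_n|,\qquad|m_{n+1}-Nm_n|\le b_n/C_N .
\]
Call such an $n$ \emph{dominant} if $C_N|m_n|>b_n$. The last display implies the following.
\begin{enumerate}
\item[(a)] If $n$ is not dominant, then $|m_n|\le b_n$ and $b_{n+1}\le N^\theta b_n$.
\item[(b)] If $n$ is dominant, then $m_{n+1}/m_n\ge N-1$. Moreover $b_{n+1}\le N^\theta C_N|m_n|<C_N|m_{n+1}|$, so $n+1$ is dominant too.
\end{enumerate}

\paragraph{A change of sign.} Write $m(t,r)$ to display the radius, and let $T_l=2^{l!}$. Whatever $N$ is, $T_l$ is a power of $N$ for $l$ large. We claim that there is $r_1$ such that $m(T_l,r_1)\ge0$ for all large $l$. In case (C) it suffices to take $r_1$ so large that $A'_I\subset A_I$.

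In case (L), use the dichotomy with $\theta=3/5$ and $p=2$. Take $n$ large, $r_1=t_n^{\eta/8}$ and $T=t_{10n}$. As $r_1=T^{\eta/80}$, \eqref{close} shows that $A_{[0,T]}\supset\RR_{4T}+\B(0,2)$ with overwhelming probability. Apply the first claim of Lemma~\ref{lem.smear} to $\RR_{4T}$, and the second to $\RR_{4T}+\B(0,1)$. With Lemma~\ref{lem.rough}(ii) this gives
\[
m(T,r_1)\ge cT/(\log T)^2 .
\]
If $10n$ were not dominant, then by (b) no integer of $[n,10n]$ would be, and (a) would give $m(T,r_1)\le C_0t_nT^{3/5}=C_0T^{7/10}$. This is false for large $n$. Fix such an $n$. Then $10n$ is dominant and $m_{10n}>0$, and the claim follows from (b).

\paragraph{The radius.} The function $r\mapsto m(t,r)$ is continuous on $(0,\infty)$. Indeed, capacity is continuous along decreasing sequences of compact sets, and a union of closed balls has almost surely the same hitting time as the union of their interiors. As $r\to0$ it converges to $m(t,0):=-\E\,\cp'(A'_{[0,t]})$, by \eqref{upper} in case (C) and by subadditivity in case (L). By Lemma~\ref{lem.rough}(ii), $m(t,0)\le-ct/\log t$. So for large $l$ there is $r^{(l)}\in(0,r_1]$ with $m(T_l,r^{(l)})=0$. Let $r\in[0,r_1]$ be a limit point of this sequence. It depends neither on $\theta$ nor on $p$.

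Now let $\theta$ and $p$ be arbitrary, and increase $n_0$ so that $r_1\le t_{n_0}^{\eta/8}$. For $l$ large and the radius $r^{(l)}$, (b) shows that no $n\ge n_0$ with $t_n\le T_l$ is dominant. By (a), $|m(t_n,r^{(l)})|\le C_0t_{n_0}t_n^\theta$ for these $n$. By continuity, $|m(t_n,r)|\le C_0t_{n_0}t_n^\theta$ for all $n\ge n_0$. This excludes $r=0$. By (b), and since $N-1>N^\theta$, it also excludes any dominant $n$ for the radius $r$. Then (a) gives $b_n\le Ct_n^\theta$, which completes the proof.\hfill$\square$

\section{Lower Bound on the Error}\label{sec.opt}

Here we prove Proposition~\ref{prop.opt}. The idea is to find a local modification of the path which enlarges $W_r$ but leaves $W_K$ unchanged. All sausages are over $[0,n]$ unless stated otherwise. We write $u_A(x)=\bP_x(H_A=\infty)$, and use the inequality
\begin{equation}\label{gain}
\cp(A\cup B)-\cp(A)\ge\cp(B)\,\inf_Bu_A^2 .
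\end{equation}
It follows from Cauchy--Schwarz: the left side is the energy of $e_{A\cup B}-e_A$, whose mutual energy with $e_B$ is $\int u_A\,de_B$.

\paragraph{A local modification.} Let $a=\min(r,1)/4$, and let $\delta>0$ be small, depending on $r$. For $0\le j<n$ let $O_j=(j+\frac13,j+\frac23)$ and $c_j=\beta_{j+1/3}$. Below, $\sigma$ runs over $\{-1,1\}^4$, and $e$ over the eight unit vectors of $\Z^4$. Consider the events
\begin{align*}
E_j&=\{|\beta_{j+2/3}-c_j|<\delta/2,\text{ and }\beta[j,j+\tfrac13]\text{ meets }\B(c_j+a\sigma,\delta)\text{ for all }\sigma\},\\
E_j^-&=\{\beta(O_j)\subset\B(c_j,\delta)\},\\
E_j^+&=\{\beta(O_j)\subset c_j+(a-\delta)K,\text{ and }\beta(O_j)\text{ meets }\B(c_j+(a-2\delta)e,\delta)\text{ for all }e\}.
\end{align*}
Let $W^j_K$ and $W_r^j$ be the sausages with the time interval $O_j$ removed.

On $E_j\cap(E_j^+\cup E_j^-)$ we have $W_K=W_K^j$. Indeed, let $u\in O_j$ and $z\in K$, let $\sigma$ be a vector of signs of $z$, and let $z_\sigma$ be a point of $\beta[j,j+\frac13]$ in $\B(c_j+a\sigma,\delta)$. Then $\sigma_i(z_\sigma-\beta_u)_i\in[0,2a]$ for each coordinate $i$, so that $\beta_u+z\in z_\sigma+K$. On $E_j\cap E_j^-$ we also have $W_r=W_r^j$, because for $|z|\le r$ and the same choice of $\sigma$,
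\[
|z-a\sigma|^2\le|z|^2-2a|z|+4a^2\le(r-2\delta)^2 .
\]
Let $\mathcal H_j$ be the $\sigma$-field generated by $(\beta_u,u\notin O_j)$, and
\[
\xi_j=\mathbf 1_{E_j}\Big(\frac{\mathbf 1_{E_j^+}}{\bP(E_j^+\mid\mathcal H_j)}-\frac{\mathbf 1_{E_j^-}}{\bP(E_j^-\mid\mathcal H_j)}\Big).
\]
These variables are bounded, independent and identically distributed, and $\E[\xi_j\mid\mathcal H_j]=0$. Hence $\E[\xi_j\cp(W_K)]=0$, whereas
\[
\E[\xi_j\cp(W_r)]\ge g_j:=\E\big[\cp(W_r)-\cp(W_r^j);\ E_j\cap E_j^+\big].
\]
By Cauchy--Schwarz, the variance to be bounded is at least $c(\sum_jg_j)^2/n$. With $L=\log\log n$, it remains to show that $\sum_jg_j\ge ne^{-CL^2}$.

\paragraph{Exposed blocks.} Let $\widehat W^j$ be the sausage of radius $L$ with $(j,j+1)$ removed, and put
\[
P_j=\mathbf 1\big(|\beta_{j+1}-\beta_j|\le L/20\big)\ \sup\big\{u_{\widehat W^j}(b):\ |b-\beta_j|\le1.1L\big\}.
\]
By Lemmas~\ref{lem.smear} and~\ref{lem.rough}(ii), $\int u_{W_L}\,de_{W_{L+1}}=\cp(W_{L+1})-\cp(W_L)$ has mean at least $n/(\log n)^3$. By \eqref{markov}, the set $W_{L+1}[j,j+1]$ contributes at most $CL^2P_j$ to this integral if $\diam\beta[j,j+1]\le L/20$. The other blocks contribute at most $Cne^{-cL^2}$ in mean. Therefore $\sum_j\E P_j\ge n/(\log n)^4$, and $\sum_j\E P_j^2\ge n/(\log n)^8$. We conclude by showing that $g_j\ge e^{-CL^2}\E P_j^2$.

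Condition on the path outside $(j,j+1)$, with $P_j>0$. Pick $b$ achieving at least half of the supremum. Then $b$ is at distance more than $L$ from this part of the path. Let $o=(\beta_j+b)/2$, and consider the following polygonal path on $[j,j+1]$, of speed $\cO(L)$. In the first third it goes from $\beta_j$ to $o$, then to each $o+a\sigma$ and back. In the second it goes to each $o+(a-2\delta)e$ and back. In the last it returns to $\beta_j$ and goes to $\beta_{j+1}$. By the Cameron--Martin formula, $\beta$ stays at distance less than $\delta/4$ from this path with conditional probability at least $e^{-CL^2}$. When it does, $E_j\cap E_j^+$ holds and $W_r^j\subset\widehat W^j$.

Choose $e$ with $e\cdot(b-o)\ge|b-o|/2$, and let $z=o+(a+r-5\delta)e$, so that $\B(z,\delta)\subset W_r$. The broken line from $z$ to $z+Le/10$ and then to $b$ stays at distance at least $2\delta$ from $W_r^j$. To see this, note first that it lies in $\B(b,0.7L)$, so only the segments $[\beta_j,o]$ and $[o,o+a\sigma]$ matter. Its second piece is at distance of order $L$ from them, by projection on $b-o$. Its first piece is at distance at least $a+r-5\delta$ from $[\beta_j,o]$, by projection on $e$. For the other segments, and $\delta$ small, use that uniformly in $\tau\in[0,1]$ and $h\ge0$,
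\[
|(a+r+h)e-\tau a\sigma|^2\ge(r+a(1-\tau))^2+3\tau^2a^2\ge r^2+c .
\]
Harnack's inequality along the broken line gives $u_{W_r^j}\ge e^{-CL}u_{W_r^j}(b)\ge e^{-CL}P_j/2$ on $\B(z,\delta)$. Now \eqref{gain} yields $g_j\ge e^{-CL^2}\E P_j^2$.\hfill$\square$

\section{Proof of Theorem~\ref{thm}}\label{sec.final}

\paragraph{From powers of $N$ to all times.} In either case, let $r$ be given by Proposition~\ref{prop.tune}. For real $t$, let $\mathcal D(t)$ be the difference $\cp(A)-\cp'(A')$ for the two obstacles over $[0,t]$, where in case (L) the balls are now centred on $\beta$. Fix $\theta$ and $p$, and take $\eta$ and $N$ from that proposition.

For $t$ large, let $t'$ be the power of $N$ in $[t^{1/4},Nt^{1/4})$, and let $T$ be the largest multiple of $t'$ not exceeding $t$. By monotonicity and subadditivity of capacity, $\|\mathcal D(t)-\mathcal D(T)\|_p\le Ct^{1/4}$. The expansion of $T$ in base $N$ splits $[0,T]$ into $\cO(\log T)$ dyadic intervals $I_j$, whose lengths are powers of $N$ between $t'$ and $T$.

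Apply \eqref{charge} with $Y=\beta$ and $F_j=f_{I_j}$. We have $\|D_{I_j}\|_p+\|M_{I_j}\|_p\le CT^\theta$, and $\tn{f_{I_j}^{[3\lambda]}}\le C\lambda^2M_{I_j}$ by \eqref{locsup}. Use Lemma~\ref{lem.walk} conditionally on the data of each $I_j$. The complement of the good event is again negligible, and we get
\[
\|\mathcal D(t)\|_p\le Ct^{\theta+\cO(\eta)} .
\]
Since $\eta\le\theta-1/2$ and $\theta$ is arbitrarily close to $1/2$, we have $\mathcal D(t)=o(t^{1/2+\epsilon})$ in every $L^p$, for every $\epsilon>0$. Taking $p$ large, the Borel--Cantelli lemma gives the same bound almost surely along the integers. It extends to real $t$, because $\sup_{n\le t\le n+1}|\mathcal D(t)-\mathcal D(n)|$ is bounded in every $L^p$, by subadditivity.

\paragraph{Conclusion.} Case (C) with $A'=W_K$ gives the estimate in (ii). If two radii $r<\til r$ both satisfied it, then $\E\,\cp(W_{\til r}[0,t])-\E\,\cp(W_r[0,t])$ would be $o(t^{2/3})$. But by Lemmas~\ref{lem.smear} and~\ref{lem.rough}(ii) it is at least $ct/(\log t)^2$. So $r(K)$ is unique.

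Case (L) gives a radius $r'$ for which the capacity of $\bigcup_{i\le t}\B(\beta_i,r')$ is $4\,\dcp(\RR_{4t})+o(t^{1/2+\epsilon})$. Case (C), applied to this union of balls, gives a radius $r_\star$ for which the same capacity is $\cp(W_{r_\star}[0,t])+o(t^{1/2+\epsilon})$. This proves (i).\hfill$\square$

\begin{proof}[\bf Proof of Corollary~\ref{cor}]
Let $b=r(K)/r_\star$, and couple $S$ with the Brownian motion $(\beta_{b^2u}/b)_{u\ge0}$. By Theorem~\ref{thm} and scaling, almost surely and in every $L^p$,
\[
\cp(W_K[0,t])=4b^2\,\dcp(\RR_n)+o(t^{2/3}),\qquad n=\lfloor4t/b^2\rfloor .
\]
Since $4b^2n\sim16t$ and $\log n\sim\log t$, the limits in \eqref{known1} and \eqref{known2} carry over multiplied by $16$, and the limit of the variance multiplied by $16^2$. Finally, Lemma~\ref{lem.rough}(i) and the bound $\|\cp(W_K[0,t])\|_q\le Ct$ show that $\frac{\log t}{t}\cp(W_K[0,t])$ is bounded in every $L^q$. Hence \eqref{slln} also holds in every $L^p$.
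\end{proof}

\end{document}
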